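\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Simple Proofs for Moment Estimation in Streaming and Distributed Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic task in streaming and distributed computation is to estimate the moment $F_p=\sum_{i=1}^n\X_i^p$ of a non-negative vector $\X$ to within a factor $1\pm\eps$. Jayaram and Woodruff proved that $\tilde O(\eps^{-2}\log d)$ bits per edge suffice on a network of diameter $d$ when $1<p\le2$. For $0<p<1$, they proved that $\tilde O(\eps^{-2})$ bits per edge suffice on every network, and that $\tilde O(\eps^{-2}+\log n)$ bits of space suffice in an insertion-only stream.

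We give short proofs of these theorems, with the same bounds. For $p\geq1$, we round each message on a randomly shifted logarithmic grid. The root then holds the \emph{exact} stable sketch of a slightly perturbed input, and the perturbation is independent of the sketch, so there is no accumulated error to analyze. For $p\le 1$, we use a sketch of Pettie and Wang that only takes minima, and remove its random oracle by inclusion--exclusion. Neither argument uses an earlier streaming theorem.
\end{abstract}

\section{Introduction}

Frequency moments have been a test case for small-space algorithms since the work of Alon, Matias, and Szegedy \cite{AMS}. In the \emph{insertion-only} model, a vector $\X\in\Z^n$ starts at zero and receives $m$ updates $(i,\Delta)$, each of which adds $\Delta\in\{1,\dots,M\}$ to $\X_i$. The goal is a $(1\pm\eps)$ approximation of $F_p=\|\X\|_p^p$. For $0<p\le2$, Indyk's stable sketch \cite{Indyk}, as derandomized by Kane, Nelson, and Woodruff \cite{KNWp}, achieves this with $O(\eps^{-2})$ counters of $O(\log n)$ bits each.

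Jayaram and Woodruff \cite{JW} showed that for non-negative data the counters can often be shortened to $O(\log\log n+\log1/\eps)$ bits. This is possible in a stream when $p<1$, and on networks of small diameter when $1<p\le2$. In this work we reprove their moment estimation theorems for both ranges of $p$. Each range takes about a page.

\paragraph{Multi-Party Communication}
In the \emph{message passing} model, $m$ players sit at the vertices of a connected graph $G$ of diameter $d$. Player $v$ holds $X_v\in\{0,\dots,M\}^n$, and $\X=\sum_vX_v$. Messages travel along edges, and the \emph{max-communication} is the largest number of bits that cross any one edge. A protocol is \emph{one-shot} if no player speaks twice. A star gives the coordinator model, and a path with one update per player corresponds to a stream.

\paragraph{Linear Sketches}
If $Z$ has independent $p$-stable entries, then $\langle Z,\X\rangle$ is $\|\X\|_p$ times a variable of known distribution. The players can add their terms $\langle Z,X_v\rangle$ along a spanning tree, and can save bits by keeping only the leading digits of each partial sum. The obstacle is cancellation: the terms have both signs, so their total size can be far larger than their sum. The analysis in \cite{JW} overcomes this by bounding the accumulated error, which requires level-set estimates for sums of dependent heavy-tailed variables.

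\subsection{Our Contributions}

We change the algorithms so that rounding errors do not need to be added up. The following statements contain Theorems 1, 3, and 4 of \cite{JW}. We do not treat that paper's applications to heavy hitters, entropy, or matrix products.

\medskip\noindent\textbf{Theorem \ref{thm:large}.} \textit{For $p\in[1,2]$, a one-shot protocol estimates $F_p$ with max-communication $O(\eps^{-2}(\log\log n+\log d+\log1/\eps))$.}\medskip

Rounding a partial sum multiplies it by a factor close to $1$. We assign this factor to the inputs that went into the sum. The root then holds exactly $\langle Z,\tilde\X\rangle$, where $\tilde\X$ is a sum of slightly rescaled inputs. Non-negativity gives $\|\tilde\X\|_p\approx\|\X\|_p$. For a fixed rounding grid this observation does not help, because $\tilde\X$ depends on $Z$. The key point is that shifting each player's grid at random makes $\tilde\X$ \emph{independent} of $Z$, so stability applies to $\tilde\X$ directly. This replaces the level-set lemma, the variance recursion, and the layer-by-layer truncation of \cite[Section 3]{JW}.

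\medskip\noindent\textbf{Theorem \ref{thm:small}.} \textit{For $p\in(0,1]$, a one-shot protocol estimates $F_p$ with max-communication $O(\eps^{-2}(\log\log n+\log1/\eps))$ on every graph.}

\medskip\noindent\textbf{Theorem \ref{thm:stream}.} \textit{For $p\in(0,1]$, $F_p$ can be estimated in an insertion-only stream with $O\big(\eps^{-2}(\log\log n+\log1/\eps)+\frac{\log1/\eps}{\log\log1/\eps}\log n\big)$ bits. With a random oracle, the last term is not needed.}\medskip

Here we use the \textsf{Stable-Min-Sampler} of Pettie and Wang \cite[Section 4.2]{PW}, which maintains a minimum that is exponentially distributed with rate $F_p$. Rounding commutes with minima, so its error does not accumulate. Their analysis assumes a random oracle. We observe that a minimum exceeds a threshold exactly when none of $n$ events occurs, and that the Bonferroni inequalities determine this probability from very little independence. This replaces the Morris counters, their merging lemma, and a second level-set lemma in \cite[Section 4]{JW}. It also removes the use there of the log-cosine estimator of \cite{KNWp} and its analysis under limited independence.

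\subsection{Other Related Work}

The idea of rounding stable sketches along a shortest path tree is from \cite{JW}. Rounding with a random shift known to the receiver is \emph{subtractive dither}, due to Roberts \cite{Roberts} and Schuchman \cite{Schuchman}, and it is classical that its error is independent of the signal. Dither has been used with non-uniform grids \cite{AR}, in distributed averaging \cite{ACR}, and with random projections \cite{JC}. Assigning rounding errors to the input is Wilkinson's backward error analysis \cite{Wilkinson}. We have not seen these two ideas combined to preserve the law of a stable sketch. Our estimator for $p\ge1$ is a geometric mean, as in Li \cite{Li}.

For $p<1$, Cohen \cite{Cohen17} had already obtained sketches of size $O(\eps^{-2}+\log\log n)$ given random hash functions, which is smaller than the oracle bound above. She writes $F_p$ as an integral transform and reduces it to distinct counting. Composing such a reduction with a derandomized distinct elements algorithm \cite{BJKST,KNW0} is another route to Theorem \ref{thm:stream}, but it needs both the approximation of the integral and the analysis of that algorithm. Pettie and Wang \cite{PW} suggest removing their oracle with a pseudorandom generator, at some cost in space. Minima of exponential variables were used for counting in \cite{Cohen97}. Truncated inclusion--exclusion is a standard tool for limited independence \cite{EGLNV}, and is used for distinct elements in \cite{BJKST,KNW0}. For $p\le1$, our contribution is only to see that it applies to the sketch of \cite{PW} and yields the full bound of \cite{JW}.

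Braverman and Zamir \cite{BZ} proved that $F_2$ needs $\Omega(\eps^{-2}\log(\eps^2n))$ bits on insertion-only streams of length $n$, so Theorem \ref{thm:stream} does not extend to $p=2$. Woodruff, Xie, and Zhou \cite{WXZ} recently determined, up to polylogarithmic factors, the \emph{total} communication for $1<p<2$ in the two-way coordinator model.

\subsection{Road Map}

Section \ref{sec:prelim} fixes the models. Section \ref{sec:large} proves Theorem \ref{thm:large}. Section \ref{sec:small}, which can be read independently of it, proves Theorems \ref{thm:small} and \ref{thm:stream}.

\section{Preliminaries}\label{sec:prelim}

We assume $0<\eps\le1/10$, $n\ge3$, and, as in \cite{JW}, $m,M\le n^{O(1)}$. Put $N=nmM$, so that $\log N=O(\log n)$ and $\|\X\|_1\le N$. For general $m$ and $M$, our bounds hold with $N$ in place of $n$. We write $x=y\pm\delta$ for $|x-y|\le\delta$, and $x=e^{\pm\delta}y$ for $e^{-\delta}y\le x\le e^{\delta}y$. An estimate $e^{\pm3\eps/4}F_p$ is a $(1\pm\eps)$ approximation. Hidden constants do not depend on $p$ unless we say so.

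The communication model is that of \cite{JW}. The players know $G$, have unbounded computational power, and share an unlimited random string. They may therefore use real-valued shared random variables, and only their messages are charged. Fix a root $\C$ and a breadth-first spanning tree $T$, which has depth at most $d$. In both protocols, each player $v\ne\C$ hears from its children and then sends one message to its parent. Thus there are at most $d$ rounds, and the total communication is at most $m$ times the max-communication.

A streaming algorithm may toss fresh coins at each update. It pays for any random bits that it reuses, except in the \emph{random oracle} model, where a shared random string is free.

We use two classical families of distributions.

\begin{definition}\label{def:stable}
For $1\le p\le2$, the symmetric stable law $D_p$ has characteristic function $\phi(s)=e^{-|s|^p}$. Multiplying characteristic functions shows that if $Z\sim D_p^n$ and $x\in\R^n$ is a fixed non-zero vector, then $\langle Z,x\rangle/\|x\|_p\sim D_p$.
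\end{definition}

\begin{fact}[Positive stable variables; Kanter \cite{Kanter}]\label{fact:kanter}
For $0<p<1$ and $\alpha,\beta\in(0,1)$, let
\[
\zeta(\alpha,\beta)=\left(\frac{\sin^p(p\pi\alpha)\,\sin^{1-p}((1-p)\pi\alpha)}{\sin(\pi\alpha)\,\ln^{1-p}(1/\beta)}\right)^{1/p},
\]
and for $p=1$ let $\zeta\equiv1$. If $(\alpha,\beta)$ is uniform on $(0,1)^2$, then $\E\, e^{-s\zeta(\alpha,\beta)}=e^{-s^p}$ for all $s\ge0$.
\end{fact}

The function $\zeta$ is non-decreasing in each argument. For $\alpha$, this holds because $\sin(c\theta)/\sin\theta$ increases on $(0,\pi)$ whenever $0<c<1$.

\section{Message Passing $F_p$ Estimation, $p\ge1$}\label{sec:large}

Fix $p\in[1,2]$. Besides stability, we need one standard estimate for $D_p$.

\begin{proposition}\label{prop:log}
If $z\sim D_p$, then $\Pr\big[\,\big|\ln|z|\big|\ge t\,\big]\le3e^{-t}$ for all $t\ge0$. In particular, $\mu_p=\E\ln|z|$ is finite and $\mathrm{Var}(\ln|z|)\le6$.
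\end{proposition}

\begin{proof}
By Fourier inversion, the density of $z$ is at most $\frac1{2\pi}\int\phi\le\frac{1+1/e}{\pi}<\frac12$. Hence $\Pr[|z|\le e^{-t}]\le e^{-t}$. Since $1-\phi(s)\le|s|$, the truncation inequality for characteristic functions \cite[Section 3.3]{Durrett} gives
\[
\Pr[|z|\ge2/a]\le\frac1a\int_{-a}^a(1-\phi(s))\,ds\le a .
\]
Take $a=2e^{-t}$ and add the two bounds. Finally, $\E\ln^2|z|\le\int_0^\infty2t\cdot3e^{-t}\,dt=6$.
\end{proof}

\subsection{Rounding Sketches on a Shifted Grid}

Let $\gamma=\eps/(8d)$. Given a shift $u\in[0,1)$ and a real $x\ne0$, write
\[
\gamma^{-1}\ln|x|+u=a+\xi,\qquad a\in\Z,\quad\xi\in[0,1),
\]
and round $x$ to
\begin{equation}\label{eq:round}
\Gamma_u(x)=\mathrm{sign}(x)\,e^{\gamma(a-u)}=e^{-\gamma\xi}\,x .
\end{equation}
For $x=0$, set $\Gamma_u(0)=0$ and $\xi=u$. Anyone who knows $u$ can recover $\Gamma_u(x)$ from the sign of $x$ and the \emph{exponent} $a$. Moreover, \emph{if $u$ is uniform on $[0,1)$, then so is $\xi$, whatever the value of $x$}, since rotating a circle preserves its uniform measure.

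\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
Shared randomness: $Z\sim D_p^n$ and a uniform $u_v\in[0,1)$ for each player $v$, all independent.\\[2pt]
Procedure for player $v$:
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item Receive a value $r_c$ from each child $c$, and compute $x_v=\langle Z,X_v\rangle+\sum_cr_c$.
\item If $v\ne\C$, send $r_v=\Gamma_{u_v}(x_v)$ to the parent, as a sign in $\{-1,0,1\}$ and an exponent.
\end{enumerate}}}
\caption{Aggregating one coordinate of the sketch.}\label{fig:round}
\end{figure}

The procedure is given in Figure \ref{fig:round}. Let $T_v$ be the subtree rooted at $v$, and let $Q_v=\sum_{w\in T_v}X_w$. Thus $Q_\C=\X$, and $x_v=0$ whenever $Q_v=0$.

\begin{lemma}\label{lem:round}
For each player $v$ with $Q_v\ne0$, there is a random variable $z_v\sim D_p$ such that
\[
\ln|x_v|=\ln\|Q_v\|_p+\ln|z_v|\pm\eps/8 .
\]
\end{lemma}

\begin{proof}
Let $\xi_v$ be the fractional part that arises in $\Gamma_{u_v}(x_v)$. List the players so that each comes after its children. Condition on $Z$ and on the shifts of the players before $v$. This fixes $x_v$ and all the earlier $\xi$'s, while $u_v$ remains uniform. So $\xi_v$ is uniform under every such conditioning, and is therefore independent of $Z$ and the earlier $\xi$'s. By induction along the list, the whole family $\xi=(\xi_v)_v$ is independent of $Z$.

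By \eqref{eq:round}, $x_v=\langle Z,X_v\rangle+\sum_ce^{-\gamma\xi_c}x_c$. Unrolling this recursion gives
\[
x_v=\langle Z,\tilde Q_v\rangle,\qquad \tilde Q_v=\sum_{w\in T_v}\lambda_wX_w,
\]
where $\lambda_w$ is the product of $e^{-\gamma\xi_y}$ over the vertices $y\ne v$ on the path from $w$ to $v$. There are at most $d$ factors, so $e^{-\eps/8}\le\lambda_w\le1$. The inputs are non-negative, so $e^{-\eps/8}Q_v\le\tilde Q_v\le Q_v$ in every coordinate. Hence $\|\tilde Q_v\|_p=e^{\pm\eps/8}\|Q_v\|_p$.

The vector $\tilde Q_v$ is a function of $\xi$, so it is independent of $Z$. Conditioning on it and applying stability shows that $z_v=x_v/\|\tilde Q_v\|_p$ has law $D_p$.
\end{proof}

The lemma at the root gives the accuracy of the protocol. At the other vertices it bounds the message lengths.

\begin{theorem}\label{thm:large}
For $p\in[1,2]$ and every graph of diameter $d$, there is a one-shot protocol that outputs a $(1\pm\eps)$ approximation of $F_p$ with probability at least $3/4$. Its max-communication is $O(\eps^{-2}(\log\log n+\log d+\log1/\eps))$ bits.
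\end{theorem}

\begin{proof}
Run $k=\lceil4000/\eps^2\rceil$ independent copies of Figure \ref{fig:round} in parallel. The root computes
\[
L=\frac1k\sum_{j=1}^k\ln\big|x_\C^{(j)}\big|-\mu_p
\]
and outputs $e^{pL}$. It outputs $0$ if some $x_\C^{(j)}=0$, which handles $\X=0$. Assume now that $\X\ne0$.

The variables $z_\C^{(j)}$ of Lemma \ref{lem:round} are independent with law $D_p$. By Proposition \ref{prop:log} and Chebyshev's inequality, the average of $\ln|z_\C^{(j)}|$ is $\mu_p\pm\eps/8$, except with probability $384/(k\eps^2)<1/10$. In that case $L=\ln\|\X\|_p\pm\eps/4$, and so $e^{pL}=e^{\pm\eps/2}F_p$.

By Proposition \ref{prop:log} and a union bound, all of the at most $mk$ variables $z_v^{(j)}$ satisfy $\big|\ln|z_v^{(j)}|\big|\le\ln(30mk)$, except with probability $1/10$. If $Q_v\ne0$, then $1\le\|Q_v\|_p\le N$. So on this event, Lemma \ref{lem:round} bounds every exponent in absolute value by
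\[
A=1+\gamma^{-1}\big(\ln N+\ln(30mk)+1\big).
\]
Use a fixed field of $O(\log A)=O(\log\log n+\log d+\log1/\eps)$ bits for each value, and send zero in place of a value that does not fit. The communication bound now always holds, and on the event above the execution is unchanged. The protocol fails with probability at most $1/5$.
\end{proof}

\section{$F_p$ Estimation for $p\le1$}\label{sec:small}

Fix $p\in(0,1]$. We first recall the idea of \cite{PW}. Give each coordinate $i$ a positive stable weight $Z_i$. For each update $(i,\Delta)$, draw a fresh standard exponential variable $E$, and form the \emph{offer} $(E/(\Delta Z_i))^p$. Given $Z_i$, this offer exceeds $t>0$ with probability $\exp(-t^{1/p}\Delta Z_i)$. The increments to coordinate $i$ add up to $\X_i$, so
\begin{equation}\label{eq:offer}
\Pr[\text{all offers for coordinate $i$ exceed }t]=\E\exp(-t^{1/p}\X_iZ_i).
\end{equation}
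By Fact \ref{fact:kanter}, this equals $e^{-t\X_i^p}$. If the weights are independent, the least offer is therefore exponential with rate $F_p$, and has median $(\ln2)/F_p$. The next lemma lets us drop most of that independence.

\begin{lemma}\label{lem:bonf}
Let $A_1,\dots,A_n$ be $\ell$-wise independent events whose probabilities $q_i$ satisfy $\sum_iq_i\le1$. Then $\Pr[\text{no $A_i$ occurs}]=\prod_i(1-q_i)\pm1/\ell!$.
\end{lemma}

\begin{proof}
Let $S_r=\sum_{|I|=r}\prod_{i\in I}q_i$. By the Bonferroni inequalities, the probability lies between $\sum_{r<\ell}(-1)^rS_r$ and $\sum_{r\le\ell}(-1)^rS_r$. The same inequalities for fully independent events place $\prod_i(1-q_i)$ between the same two sums. The sums differ by $S_\ell\le(\sum_iq_i)^\ell/\ell!$.
\end{proof}

\subsection{A Sketch Made of Minima}

Let $\eta=\eps/100$, and let $k$ be the least odd integer with $k\ge1000/\eps^2$. Let $\ell$ and $b$ be the least integers with $\ell!\ge1/\eta$ and $2^b\ge\max\{k,2n/\eta\}$.

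\paragraph{The weights.}
Let $\F$ be the field with $4^b$ elements, and regard $[n]$ and $[k]$ as subsets of $\F$. Cut the unit square into $2^b\times2^b$ equal cells, and identify $\F$ with the set of their centers. The \emph{seed} is a pair $f,g$ of independent uniformly random polynomials over $\F$ of degree less than $\ell$. Define
\[
Z_{j,i}=\zeta\big(f(i)+j\,g(i)\big),\qquad j\in[k],\ i\in[n].
\]
For $j\ne j'$, the map $(f,g)\mapsto(f+jg,f+j'g)$ is a bijection. Hence the rows of $(Z_{j,i})$ are pairwise independent, and the entries within a row are $\ell$-wise independent.

The average of a monotone function $(0,1)\to[0,1]$ over the $2^b$ cell midpoints is within $2^{-b}$ of its integral. Applying this to each argument of $e^{-s\zeta}$ in turn, Fact \ref{fact:kanter} gives
\begin{equation}\label{eq:laplace}
\E\,e^{-sZ_{j,i}}=e^{-s^p}\pm\eta/n\qquad\text{for all }s\ge0 .
\end{equation}

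\paragraph{The registers.}
Let $B=\lceil4\eps^{-1}\ln(2N)\rceil$. Let $\rho(y)$ be the least element of $\{e^{-a\eps/4}:a=0,\dots,B\}\cup\{\infty\}$ that is at least $y$. The map $\rho$ is non-decreasing, and $\rho(y)=e^{\pm\eps/4}y$ for $y\in[1/(2N),1]$. The sketch, given in Figure \ref{fig:min}, stores $k$ values of $\rho$. These occupy
\begin{equation}\label{eq:size}
k\lceil\log_2(B+2)\rceil=O\big(\eps^{-2}(\log\log n+\log1/\eps)\big)\text{ bits.}
\end{equation}

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}[topsep=2pt,itemsep=0pt]
\item Initialize $R_1,\dots,R_k$ to $\infty$.
\item On an update $(i,\Delta)$, for each $j\in[k]$, draw a fresh standard exponential $E$ and set
\[R_j\leftarrow\min\big\{R_j,\ \rho\big((E/(\Delta Z_{j,i}))^p\big)\big\}.\]
\item Output $(\ln2)/\mathrm{median}\{R_1,\dots,R_k\}$, where $1/\infty=0$.
\end{enumerate}}}
\caption{Estimating $F_p$ for $p\le1$.}\label{fig:min}
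\end{figure}

\begin{lemma}\label{lem:min}
With probability at least $4/5$, the output of Figure \ref{fig:min} is $e^{\pm\eps/2}F_p$.
\end{lemma}

\begin{proof}
If $\X=0$, the output is $0$. Otherwise $1\le F_p\le N$. Let $Y_j$ be the least unrounded offer made to register $j$. The variables $Y_j$ are pairwise independent. Since $\rho$ is non-decreasing, $R_j=\rho(Y_j)$, and the median of the $R_j$ is $\rho(Y)$, where $Y$ is the median of the $Y_j$.

Fix $j$, and fix $t>0$ with $tF_p\le3/4$. Let $A_i$ be the event that some offer to register $j$ for coordinate $i$ is at most $t$. These events are $\ell$-wise independent. By \eqref{eq:offer} and \eqref{eq:laplace}, their probabilities satisfy $1-q_i=e^{-t\X_i^p}\pm\eta/n$. Therefore $\sum_iq_i\le tF_p+\eta\le1$ and $\prod_i(1-q_i)=e^{-tF_p}\pm\eta$. Lemma \ref{lem:bonf} now gives
\[
\Pr[Y_j>t]=e^{-tF_p}\pm2\eta .
\]

Apply this at $t_-=e^{-\eps/4}(\ln2)/F_p$ and $t_+=e^{\eps/4}(\ln2)/F_p$. The function $y\mapsto2^{-e^y}$ equals $1/2$ at $0$, and has derivative below $-1/3$ for $|y|\le1/40$. So each of $\Pr[Y_j\le t_-]$ and $\Pr[Y_j>t_+]$ is at most
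\[
\tfrac12-\tfrac{\eps}{12}+2\eta\le\tfrac12-\tfrac{\eps}{20}.
\]
By Chebyshev's inequality, each of these two events occurs for a majority of the $j$ with probability at most $100/(k\eps^2)\le1/10$. Hence $t_-<Y\le t_+$ with probability at least $4/5$. In that case $Y\in[1/(2N),1]$, and $\rho(Y)=e^{\pm\eps/2}(\ln2)/F_p$.
\end{proof}

\subsection{The Protocol and the Streaming Algorithm}

\begin{theorem}\label{thm:small}
For $p\in(0,1]$ and every graph, there is a one-shot protocol that outputs a $(1\pm\eps)$ approximation of $F_p$ with probability at least $3/4$. Its max-communication is $O(\eps^{-2}(\log\log n+\log1/\eps))$ bits.
\end{theorem}

\begin{proof}
The seed is shared. Each player sketches its own vector, treating each non-zero entry as an update. It takes the entrywise minimum of its registers and those of its children, and sends the result to its parent. The root obtains the sketch of all the updates. Apply Lemma \ref{lem:min} and \eqref{eq:size}.
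\end{proof}

\begin{theorem}\label{thm:stream}
For $p\in(0,1]$, there is an insertion-only streaming algorithm that outputs a $(1\pm\eps)$ approximation of $F_p$ with probability at least $3/4$, using
\[
O\left(\frac1{\eps^2}\Big(\log\log n+\log\frac1\eps\Big)+\frac{\log1/\eps}{\log\log1/\eps}\,\log n\right)
\]
bits of space. In the random oracle model, the second term can be dropped. The same bounds hold for approximating $\|\X\|_p$, with constants depending on $p$.
\end{theorem}

\begin{proof}
Run Figure \ref{fig:min}. Lemma \ref{lem:min} gives correctness, and the registers take the space in \eqref{eq:size}. The seed takes $4\ell b$ bits, where $\ell=O\big(\frac{\log1/\eps}{\log\log1/\eps}\big)$ and $b=O(\log n+\log1/\eps)$. Since $\ell\log(1/\eps)=O(\eps^{-2})$, the total is as stated. With a random oracle, the seed need not be stored. To approximate $\|\X\|_p$, run the algorithm with $p\eps$ in place of $\eps$ and raise the output to the power $1/p$.
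\end{proof}

\begin{remark}[Working memory]
As in \cite{JW}, we measured space between updates. For fixed $p$, an update needs only $O(\log(n/\eps))$ further bits. Indeed, it suffices to compute each offer to within a factor $e^{\pm\eps/4}$. This moves $Y$ by at most that factor, keeps it in $[1/(2N),1]$, and gives an output $e^{\pm3\eps/4}F_p$. Write $E=\ln(1/V)$ with $V$ uniform on $(0,1)$. With probability at least $99/100$, all $mk$ values of $V$ are at distance at least $1/(200mk)$ from $0$ and $1$. The two arguments of $\zeta$ are always at distance at least $2^{-b-1}$ from $0$ and $1$. On this range, the logarithm of an offer is an elementary function of these three numbers, with derivatives bounded by $\poly(n/\eps)$. So $O(\log(n/\eps))$ bits of precision suffice, and the success probability remains above $3/4$.
\end{remark}

\end{document}
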